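# The exact domain of convergence of subsequence ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which rearrangement-invariant Banach spaces occur as the exact class of functions for which the pointwise ergodic theorem holds along some sequence of integers. They are the separable spaces that are closed under taking almost every section of a function of two variables. In particular, we answer a question of Parrish. A sequence that is good for an Orlicz space $L^\Phi$ and bad for every larger Orlicz space exists if and only if $\Phi$ satisfies the $\Delta_2$ condition. In that case one can be obtained by perturbing any $L^\Phi$-good sequence of density zero.

## 1. Introduction

A *system* is an invertible measure-preserving transformation $T$ of a standard probability space $(X,\mu)$. A *sequence* is an infinite set $S\subset\mathbb N$. Put $S(N)=S\cap[1,N]$ and, for $N\ge \min S$,
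$$A_N^Sf(x)=\frac1{|S(N)|}\sum_{n\in S(N)}f(T^nx),\qquad A_*^Sf=\sup_NA_N^S|f|.$$
A sequence $S'$ is a *perturbation* of $S$ if $|(S'\triangle S)(N)|=o(|S(N)|)$.

Functions are real, measurable and finite a.e. Convergence always means convergence to a finite limit. We write $d_f(t)=\mu(|f|>t)$, and $f^*$ for the nonincreasing rearrangement of $|f|$ on $(0,1)$.

The **convergence class** $\mathcal C(S)$ is the set of functions $h$ on $(0,1)$ such that, in every system, $A_N^Sf$ converges a.e. whenever $f^*\le h^*$.

A *symmetric space* is a nonzero Banach space $E$ of functions on $(0,1)$ such that $h\in E$ and $g^*\le h^*$ imply $g\in E$ and $\|g\|_E\le\|h\|_E$. We normalize $\|1\|_E=1$. On another probability space we put $E(X)=\{f:f^*\in E\}$ and $\|f\|_E=\|f^*\|_E$. The sequence $S$ is (universally) *$E$-good* if $E\subset\mathcal C(S)$. Allowing only aperiodic systems gives the same notion, since one can take the product with an irrational rotation.

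A *copy* of $h$ is a function $f\ge0$ with $f^*=h^*$. We say that:

- $S$ is *bad for $h$* if every aperiodic system carries a copy $f$ of $h$ for which $A_N^Sf$ diverges a.e.;
- $S$ *sweeps out $h$* if every aperiodic system carries a copy $f$ of $h$ with $\limsup_NA_N^Sf=\infty$ a.e.

A *Young function* is a convex $\Phi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. The Orlicz space $L^\Phi$ consists of the $h$ with $\int\Phi(|h|/\lambda)<\infty$ for some $\lambda>0$. Its subspace $M^\Phi$ is defined by requiring this for all $\lambda>0$. We write $\Phi\in\Delta_2$ if $\limsup_{t\to\infty}\Phi(2t)/\Phi(t)<\infty$. In that case $M^\Phi=L^\Phi$.

### Previous results

Bellow [2] constructed, for $1<p<\infty$, an $L^p$-good sequence that is bad in every $L^q$ with $q<p$. Reinhold [13] constructed a sequence that is bad in $L^q$ and good in every $L^p$ with $p>q$. Wierdl [16] developed another approach to perturbation. Wedrychowicz [15] separated the spaces of the scale $L\log^\beta L$.

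The strongest results I know for general Orlicz spaces are those of Parrish [11]. Let $\phi$ be increasing and unbounded.

1. A zero-density $L^1$-good sequence has an $L\phi(L)$-good perturbation whose averages are unbounded for some function in $L^1$.
2. The analogous statement holds for the pair $L^q\subset L^q/\phi(L)$, $1<q<\infty$.
3. The spaces $L\phi(L)$ and $L\psi(L)$ can be separated if $\phi$ grows more slowly than every power of $\log$ and $\phi^{k/(k+1)}/\psi\to\infty$ for some $k$.

Parrish asks in [11, §5] whether a sequence can be good for a given Orlicz space and bad for every larger one. He later extended the $L^p$ results to $\mathbb Z^d$ [12]. See [6] for a recent account of good and bad sequences. The results listed above do not identify the convergence class of the sequences they construct.

### New results

Let $h_1\oplus\dots\oplus h_m$ denote a function with distribution function $\frac1m\sum_i d_{h_i}$.

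**Theorem A.** *For a symmetric space $E$ the following are equivalent.*

*(a) $E=\mathcal C(S)$ for some sequence $S$.*

*(b) $E$ is separable, and there is $K$ such that for all $m$ and all $h_1,\dots,h_m\in E$,*
$$\min_i\|h_i\|_E\le K\|h_1\oplus\dots\oplus h_m\|_E.\tag{DC}$$

*(c) $E$ is separable, and every $F\in E((0,1)^2)$ satisfies $F(\cdot,y)\in E$ for a.e. $y$.*

*In that case $S$ is bad for every $h\notin E$. Moreover, $S$ can be chosen so that the limit for $f\in E(X)$ is the Birkhoff limit, and so that $S$ sweeps out every $h$ with $\sup_{r>0}\|h^*1_{(r,1)}\|_E=\infty$.*

For Orlicz spaces, the exact class can be reached by perturbing a given sequence.

**Theorem B.** *Let $S$ be an $L^\infty$-good sequence of density zero, and let $\Phi$ be any Young function. There is a perturbation $S'\supset S$ such that $\mathcal C(S')=\mathcal C(S)\cap M^\Phi$ and $S'$ sweeps out every $h\notin L^\Phi$.*

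**Theorem C (answer to Parrish's question).** *Let $\Phi$ be a Young function.*

*(i) If $\Phi\in\Delta_2$, every zero-density $L^\Phi$-good sequence has an $L^\Phi$-good perturbation that sweeps out every $h\notin L^\Phi$.*

*(ii) If $\Phi\notin\Delta_2$, every $L^\Phi$-good sequence is $L^\Psi$-good for some Orlicz space $L^\Psi\supsetneq L^\Phi$.*

*(iii) In either case, given one $h\notin L^\Phi$, every zero-density $L^\Phi$-good sequence has an $L^\Phi$-good perturbation that sweeps out $h$.*

Parts (i) and (iii) contain both main theorems of [11], and they separate Orlicz spaces with no growth or gap condition. Case (ii) occurs arbitrarily close to $L^1$: let the slope of $\Phi$ jump by unbounded factors at very sparse points.

**Corollary D.** *Let $1<p<\infty$ and $1\le q\le\infty$. The Lorentz space $L^{p,q}$ is the convergence class of a sequence if and only if $q\le p$.*

**Corollary E.** *If $E$ is a symmetric space with the Fatou property and $h\notin E$, then some $E$-good sequence sweeps out $h$.*

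Theorem A concerns convergence classes that are Banach spaces. We do not claim that every convergence class is normable.

**Sources of the methods.** Section 2 adapts the independence argument of Sawyer [14], the transference of Conze [5], and the category method of del Junco and Rosenblatt [7]. The random sampling in Section 4 follows Bourgain [4]. Section 5 uses the residue-class perturbation of [16, 11], with a new sharp analysis. Condition (DC) is known in Banach space theory as $D^*$-convexity or distributional concavity [10, 1]; we use no results about it.

## 2. A dichotomy

Write $h^{[s]}=h^*1_{(0,s)}$. Finite sets carry normalized counting measure, so $\|u\|_E$ is defined for finite vectors $u$. We use these standard facts about symmetric spaces ([8, Ch. II], [9, §2.a]).

- **(E1)** $E(X)$ is a Banach space, and $\|f\|_1\le\|f\|_E\le\|f\|_\infty$.
- **(E2)** If $d_f\le m\,d_g$ with $m\in\mathbb N$, then $\|f\|_E\le m\|g\|_E$.
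- **(E3)** $E$ is separable if and only if $\|h^{[s]}\|_E\to0$ as $s\to0$ for each $h\in E$. In that case bounded functions are dense in $E(X)$, bounded a.e. convergence implies norm convergence, and conditional expectations are contractions.

A *uniform variable* is a map into $(0,1)$ whose distribution is Lebesgue measure. Given $f$ on $X$, the map
$$U(x,z)=\mu(|f|>|f(x)|)+z\,\mu(|f|=|f(x)|)$$
is a uniform variable on $X\times(0,1)$, and $|f|=f^*\circ U$ a.e. After replacing $T$ by $T\times\mathrm{id}$, we may therefore write $|f|\le h^*\circ U$ whenever $f^*\le h^*$.

Fix $S$ and drop it from the notation. Define
$$\rho(h)=\sup\{\mu(A_*f>1):\ (X,\mu,T)\text{ a system},\ f^*\le h^*\}.$$
This is a monotone function of $d_h$. Taking $N=\min S$ shows that $d_h(1)\le\rho(h)$. The representation above and monotone convergence give
$$\rho(h^*1_{(r,s)})\uparrow\rho(h^{[s]})\quad\text{as }r\downarrow0.\tag{2.1}$$

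**Lemma 2.1.**

*(i) If $p_i\ge0$, $\sum p_i\le1$ and $\sum p_id_{h_i}\le d_h$, then $\rho(h)\ge\sum p_i\rho(h_i)$.*

*(ii) If $\sum d_{h_i}\le d_h$, then $1-\rho(h)\le\prod(1-\rho(h_i))$.*

*(iii) Suppose $f=\sum_j f_j$ a.e. on a system, each $A_Nf_j$ converges a.e., and $\sum_j\rho(2^jf_j)<\infty$. Then $A_Nf$ converges a.e.*

*Proof.* For (i) and (ii) it suffices to treat finitely many $h_i$. Take functions $f_i$ on systems $X_i$ with $f_i^*\le h_i^*$. For (i), use the disjoint union of the $X_i$ with weights $p_i$, and put the remaining mass on a fixed point where the function is $0$. For (ii), use $\max_i|f_i(x_i)|$ on the product system.

In (iii), Borel–Cantelli shows that for a.e. $x$ we have $A_*f_j(x)\le2^{-j}$ for all large $j$. So $\sum_jA_Nf_j(x)$ converges uniformly in $N$. ∎

Define
$$\gamma(h)=\sup\Big\{\lambda>0:\ \inf_{s>0}\rho(h^{[s]}/\lambda)>0\Big\},\qquad\sup\emptyset=0.$$
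Note that $\gamma(ch)=c\gamma(h)$ for $c>0$.

**Proposition 2.2.** *Let $S$ be $L^\infty$-good.*

*(i) If $\gamma(h)=0$, then $h\in\mathcal C(S)$.*

*(ii) If $\gamma(h)>0$, then $S$ is bad for $h$.*

*(iii) If $\gamma(h)=\infty$, then $S$ sweeps out $h$. This is the case whenever $h\notin L^1$.*

*In particular, $\mathcal C(S)=\{h:\gamma(h)=0\}\subset L^1$.*

*Proof.* (i) Let $|f|\le h^*\circ U$. The function $f1_{\{U\ge s\}}$ is bounded, so its averages converge. Hence for all $\lambda$ and $s$,
$$\mu\Big(\limsup_{N,N'\to\infty}|A_Nf-A_{N'}f|>2\lambda\Big)\le\rho(h^{[s]}/\lambda).$$
Let $s\to0$ and then $\lambda\to0$.

(ii) and (iii). If $h\notin L^1$, the averages of an i.i.d. process distributed as $h^{[s]}$ tend to infinity, so $\gamma(h)=\infty$.

Now let $0<\lambda<\gamma(h)$ and $0<s<1$. By (2.1) there are $s=s_0>s_1>\cdots$ such that the numbers $\rho(h^*1_{(s_{i+1},s_i)}/\lambda)$ are bounded away from zero. Lemma 2.1(ii) gives
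$$\rho(h^{[s]}/\lambda)=1.\tag{2.2}$$

Fix an aperiodic system $(X,\mu,T)$. It is nonatomic, and the set $\mathcal U$ of uniform variables on $X$ is a nonempty closed subset of $L^1(X)$. For $0<\varepsilon<1$ put
$$G(\lambda,s,\varepsilon)=\{U\in\mathcal U:\ \mu(A_*(h^{[s]}\circ U)>\lambda)>1-\varepsilon\}.$$

*This set is open.* If $U_i\to U$ a.e. in $\mathcal U$, then $h^{[s]}\circ U_i\to h^{[s]}\circ U$ a.e., because $h^{[s]}$ is monotone. Fatou's lemma then shows that the complement is closed.

*It is nonempty.* By (2.2) there are a system $(Y,\nu,R)$, a uniform variable $V_0$ on $Y$, and an integer $N_0$ with
$$\nu\Big(\max_{N\le N_0}A_N(h^{[s]}\circ V_0)>\lambda\Big)>1-\varepsilon/3.$$
Take a Rokhlin tower in $X$ with base $X_0$, height $L>3N_0/\varepsilon$, and measure greater than $1-\varepsilon/3$. Let $\pi:X_0\to Y$ carry the normalized measure on $X_0$ to $\nu$. Set $V(T^ix)=V_0(R^i\pi x)$ for $x\in X_0$ and $0\le i<L$, and let $V$ be uniformly distributed on the rest of $X$. On the lowest $L-N_0$ levels, the averages with $N\le N_0$ agree with those in $Y$. Hence $V\in G(\lambda,s,\varepsilon)$.

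*It is dense.* Given $U_0\in\mathcal U$ and $r<s$, choose $V\in G(\lambda,r,\varepsilon)$. Put $P=\{V<r\}$ and $Q=\{U_0<r\}$. Let $U=V$ on $P$, and let $U=U_0$ off $P\cup Q$. On $Q\setminus P$, give $U$ the distribution that $U_0$ has on $P\setminus Q$, a set of the same measure. Then $U\in G(\lambda,r,\varepsilon)\subset G(\lambda,s,\varepsilon)$ and $\|U-U_0\|_1\le2r$.

By Baire's theorem, some $U$ lies in all these sets with rational parameters. Put $f=h^*\circ U$ and $f_s=h^{[s]}\circ U$. For a.e. $x$ we have $A_*f_s(x)\ge\gamma(h)$ for all $s$. For fixed $N_0$ and $x$, the averages $A_Nf_r(x)$ with $N\le N_0$ vanish once $r$ is small. Since $f_r\le f_s$ for $r\le s$, it follows that a.e.
$$\limsup_NA_Nf_s\ge\gamma(h)\quad\text{for all }s.$$
This proves (iii).

If $0<\gamma(h)<\infty$, then $h\in L^1$, and Fatou's lemma gives $\int\liminf_NA_Nf_s\le\int_0^sh^*\to0$. So for a.e. $x$ there is a rational $s$ with $\liminf_NA_Nf_s(x)<\gamma(h)$, and $A_Nf_s(x)$ diverges. The averages of the bounded function $f-f_s$ converge a.e. Hence $A_Nf$ diverges a.e. ∎

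## 3. Theorem A: (a) ⇒ (b) ⇔ (c)

**Proof of (a) ⇒ (b).** Let $E=\mathcal C(S)$. By (E1), $S$ is $L^\infty$-good. We compare $\rho$ with the norm in both directions.

*Claim 1. For each $\delta>0$ there is $\eta>0$ such that $\|h\|_E\le\eta$ implies $\rho(h)\le\delta$.*

Otherwise there are functions $f_j\ge0$ on systems $X_j$ with $\|f_j\|_E\le4^{-j}$ and $\mu_j(A_*f_j>1)>\delta$. On the product system, $f=\sum_j2^jf_j(x_j)$ belongs to $E(X)$. By the second Borel–Cantelli lemma, $A_*f=\infty$ a.e., a contradiction.

*Claim 2. There is $\delta>0$ such that $h\in E$ and $\rho(h)\le\delta$ imply $\|h\|_E\le1/\delta$.*

Otherwise there are $g_j=g_j^*\in E$ with $\rho(g_j)\le4^{-j}$ and $\|g_j\|_E>4^j$. Since $d_{g_j}(1)\le4^{-j}$, the nonincreasing function $h=\sum_j2^{-j}g_j$ is finite on $(0,1)$.

If $f^*\le h^*$, write $f=\kappa\cdot(h\circ U)$ with $|\kappa|\le1$. Lemma 2.1(iii), applied to $f_j=2^{-j}\kappa\cdot(g_j\circ U)$, shows that $A_Nf$ converges a.e. Thus $h\in\mathcal C(S)=E$. But $\|h\|_E\ge2^{-j}\|g_j\|_E>2^j$ for every $j$, a contradiction.

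Fix $\delta$ from Claim 2 and the corresponding $\eta$ from Claim 1. If $h\in E$, then $\gamma(h)=0$ by Proposition 2.2. By Claim 2, for every $\lambda>0$ we have $\|h^{[s]}\|_E\le\lambda/\delta$ for small $s$. So $E$ is separable, by (E3).

If $\|h_1\oplus\dots\oplus h_m\|_E\le\eta$, then $\frac1m\sum\rho(h_i)\le\delta$ by Claim 1 and Lemma 2.1(i). Hence $\|h_i\|_E\le1/\delta$ for some $i$. By homogeneity, (DC) holds with $K=1/(\delta\eta)$. ∎

**Lemma 3.1.** *Assume (DC). Let $h,h_1,\dots,h_m\in E$ and $p_i>0$, with $p=\sum p_i\le1$ and $\sum p_id_{h_i}\le d_h$. Then $p\min_i\|h_i\|_E\le3K\|h\|_E$.*

*Proof.* Choose a rational probability vector $(r_i)$ with $r_i\le2p_i/p$, and a function $g$ with $d_g=\sum r_id_{h_i}$. Applying (DC) with repetitions gives $\min_i\|h_i\|_E\le K\|g\|_E$. By (E2), $\|g\|_E\le\lceil2/p\rceil\|h\|_E\le3\|h\|_E/p$. ∎

**Proof of (b) ⇒ (c).** By (E3), write $F=\sum_{j\ge0}F_j$, where each $F_j$ is constant on the squares of some dyadic grid and $\|F_j\|_E\le4^{-j}$ for $j\ge1$. The series also converges a.e., by (E1). Lemma 3.1 gives
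$$|\{y:\|F_j(\cdot,y)\|_E>2^{-j}\}|\le3K2^{-j}\qquad(j\ge1).$$
So $\sum_j\|F_j(\cdot,y)\|_E<\infty$ for a.e. $y$. ∎

**Proof of (c) ⇒ (b).** If (DC) fails, then for each $j$ we can place suitable $h_1,\dots,h_m$ on $m$ horizontal strips to get $F_j$ with $\|F_j\|_E\le2^{-j}$ and $\|F_j(\cdot,y)\|_E\ge j$ for all $y$. The function $\sum_j|F_j|$ violates (c). ∎

## 4. Theorem A: (b) ⇒ (a)

Assume (b), and write $\bar f$ for the Birkhoff limit of $f$. If $E=L^1$, take $S=\mathbb N$ and use Proposition 2.2(iii). So assume $E\ne L^1$. Then
$$\omega(t):=\sup_{\|f\|_E\le1}\int_{\{|f|>t\}}|f|\longrightarrow0\qquad(t\to\infty).\tag{4.1}$$
To see this, let $\beta(s)=\|1_{(0,s)}\|_E$. Contractivity of conditional expectations shows that $\beta(s)/s$ is nonincreasing and that $\int_A|f|\le\|f\|_E\,\mu(A)/\beta(\mu(A))$. If $\beta(s)/s$ were bounded, then $\|f\|_E\le C\|f\|_1$ for simple $f$, which forces $E=L^1$. So $s/\beta(s)\to0$ as $s\to0$. Since $\mu(|f|>t)\le\|f\|_E/t$, (4.1) follows.

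The plan is to build a slowly varying weight that runs through all translates of enough norming functionals of $E$, and then to sample it at random.

### Step 1. A maximal inequality

Put $\mathcal Mf(x)=\sup_N\|(f(T^nx))_{n=1}^N\|_E$. We claim that
$$\mu(\mathcal Mf>\lambda)\le3K\|f\|_E/\lambda.\tag{4.2}$$
By approximating $|f|$ from below, we may assume that $f$ takes finitely many values. Fix $N_0$, and let $Z$ be the set where the supremum over $N\le N_0$ exceeds $\lambda$.

Fix $L$. For each $x$, select intervals of integers as follows. Take the least $m\in[0,L)$ with $T^mx\in Z$. Select the shortest interval $J=(m,m+N]$ with $\|(f(T^nx))_{n\in J}\|_E>\lambda$. Then resume the search at $m+N$. The selected intervals are disjoint subsets of $[1,L+N_0]$, and their total length is at least $\#\{0\le m<L:T^mx\in Z\}$.

Only finitely many vectors $u=(f(T^nx))_{n\in J}$ can occur. Let $p_u$ be the expected total length of the selected intervals carrying $u$, divided by $L+N_0$. Then
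$$\frac{L\mu(Z)}{L+N_0}\le\sum_up_u\le1,$$
and
$$\sum_up_ud_u(t)\le\frac1{L+N_0}\int\#\{1\le n\le L+N_0:|f(T^nx)|>t\}\,d\mu=d_f(t).$$
Apply Lemma 3.1, let $L\to\infty$, and then let $N_0\to\infty$. This proves (4.2).

### Step 2. The weight

Let $v_1,v_2,\dots$ list all finite vectors with nonnegative rational entries, each infinitely often. Let $\ell_j$ be the length of $v_j$, and write $\langle a,b\rangle=\ell_j^{-1}\sum_i a_ib_i$ on $\mathbb R^{\ell_j}$.

By Hahn–Banach there is $w\ge0$ with $\langle w,v_j\rangle=\|v_j\|_E$ and $\langle w,|u|\rangle\le\|u\|_E$ for all $u$. Its mean is at most $1$. Adding a constant in $[0,1]$ and using (E1), we obtain $w_j\ge0$ with
$$\langle w_j,1\rangle=1,\qquad\langle w_j,v_j\rangle\ge\|v_j\|_E,\qquad\langle w_j,|u|\rangle\le2\|u\|_E.\tag{4.3}$$

Repeat each coordinate of $v_j$ and of $w_j$ consecutively $j\ell_j$ times, and extend periodically. This gives functions $V_j,W_j$ on $\mathbb Z$ of period $q_j=j\ell_j^2$. The function $W_j$ has mean $1$ and is bounded by $\ell_j$. Its variation over one period is at most $\ell_j^2=q_j/j$. For all $y$ and all $L\ge q_j$,
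$$\sum_{n=1}^LW_j(n+y)|f(T^nx)|\le4L\,\mathcal Mf(x).\tag{4.4}$$
Indeed, suppose first that $q_j\mid L$. Split $[1,L]$ into $\ell_j$ equal classes according to which coordinate of $w_j$ is used. Averaging $|f(T^nx)|$ over each class does not increase the $E$-norm, so (4.3) gives (4.4) with constant $2$. In general, round $L$ up to a multiple of $q_j$.

List the pairs $(j,y)$ with $0\le y<q_j$ lexicographically as $(j_k,y_k)_{k\ge1}$. Choose increasing integers
$$H_k\ge\max(2,\ k,\ q_{j_k},\ \max V_{j_k}).$$
Then use (4.1) to choose integers $n_k$ with
$$n_k\ge H_k^{100},\qquad n_{k+1}\ge H_k^2n_k,\qquad H_k\,\omega(n_k^{1/4})\le4^{-k}.\tag{4.5}$$
For $n\in I_k=(n_k,n_{k+1}]$ set
$$W(n)=W_{j_k}(n+y_k),\qquad\sigma_n=1/H_k.$$
For $n\le n_1$ set $W(n)=0$ and $\sigma_n=1$. Put $p_n=\sigma_nW(n)\in[0,1]$ and $\Sigma_N=\sum_{n\le N}\sigma_n$. Since $\sigma_n$ is nonincreasing,
$$\Sigma_N\ge N/H_k\ge N^{0.99}\qquad(N\in I_k).\tag{4.6}$$

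### Step 3. The weighted averages converge

Let $Q_Nf=\frac1N\sum_{n\le N}W(n)\,f\circ T^n$. For $N\in I_k$ and $i\le k$, put $L_i=\min(N,n_{i+1})$. Then $L_i\ge q_{j_i}$ and $\sum_{i\le k}L_i\le3N$. Applying (4.4) to each block gives
$$|Q_Nf|\le12\,\mathcal Mf.\tag{4.7}$$
Since $kH_k\le N^{0.02}$ and $j_i\to\infty$, we also have
$$\Big|\sum_{n\le N}(W(n)-1)\Big|\le n_1+\sum_{i\le k}q_{j_i}=o(N),$$
$$\sum_{n<N}|W(n+1)-W(n)|\le\sum_{i\le k}\Big(H_i+\frac{2L_i}{j_i}\Big)=o(N).$$
The first estimate gives $Q_Nf\to\bar f$ for bounded invariant $f$. The second, with summation by parts and $W(N)=o(N)$, gives $Q_Nf\to0=\bar f$ for $f=g-g\circ T$ with $g$ bounded.

These functions span a dense subspace of $E(X)$. Indeed, bounded functions are dense. For bounded $f$, the function $f-A_L^{\mathbb N}f$ is a coboundary of the above type, and $A_L^{\mathbb N}f\to\bar f$ in $E(X)$ by (E3).

By (4.2), (4.7) and the bound $\|\bar f\|_1\le\|f\|_E$, it follows that $Q_Nf\to\bar f$ a.e. for every $f\in E(X)$. Since $\sigma_n$ is nonincreasing and $\Sigma_N\to\infty$, Abel summation yields
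$$\frac1{\Sigma_N}\sum_{n\le N}p_n\,f\circ T^n\longrightarrow\bar f\quad\text{a.e.}\tag{4.8}$$

### Step 4. Sampling

Let $\xi_n\in\{0,1\}$ be independent with means $p_n$. Almost surely, for all large $N$,
$$\sup_\theta\Big|\sum_{n\le N}(\xi_n-p_n)e^{2\pi in\theta}\Big|\le N^{0.6}.\tag{4.9}$$
Indeed, by Hoeffding's inequality the sum exceeds $N^{0.6}/2$ in modulus at a given $\theta$ with probability at most $4e^{-cN^{0.2}}$. Apply this at the points $a/N^2$, note that the derivative in $\theta$ is at most $2\pi N^2$, and use Borel–Cantelli.

Fix such an outcome and let $S=\{n:\xi_n=1\}$. By (4.6), (4.8) with $f=1$, and (4.9) with $\theta=0$, we have $|S(N)|\sim\Sigma_N$.

Let $f\ge0$ with $\|f\|_E\le1$, and put $R_Nf=\Sigma_N^{-1}\sum_{n\le N}(\xi_n-p_n)f\circ T^n$. For large $N$, the spectral theorem, (4.6) and (4.9) give
$$\|R_N(f1_{\{f\le N^{1/4}\}})\|_2\le N^{0.6-0.99+0.25}=N^{-0.14}.$$
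This is summable along $N=m^{10}$.

For the remaining part of $f$, put $g_k=f1_{\{f>n_k^{1/4}\}}$. For $N\in I_k$,
$$|R_N(f1_{\{f>N^{1/4}\}})|\le H_kA_*^{\mathbb N}g_k.$$
By the maximal ergodic theorem and (4.5), $\mu(H_kA_*^{\mathbb N}g_k>2^{-k})\le2^{-k}$.

Thus $R_Nf\to0$ a.e. along $N=m^{10}$. By (4.8), $A_N^Sf\to\bar f$ a.e. along these $N$. The sums $\sum_{n\in S(N)}f(T^nx)$ are nondecreasing in $N$. Also $\Sigma_{(m+1)^{10}}/\Sigma_{m^{10}}\to1$, because $\Sigma_N/N$ is nonincreasing. So convergence holds along all $N$. By linearity, $E\subset\mathcal C(S)$, and the limit is the Birkhoff limit.

### Step 5. Divergence outside $E$

Let $v$ be a nonnegative rational vector with $\|v\|_E>1$. Take a large $j$ with $v_j=v$. On the system $\mathbb Z/q_j\mathbb Z$ with $Ty=y+1$, the function $V_j$ is a copy of $v$.

Given $y$, choose $k\ge j$ with $(j_k,y_k)=(j,y)$, and put $N=n_{k+1}$ and $H=H_k$. Then $q_j\le n_k\le N/H^2$. Summing over the complete periods in $I_k$ and using (4.3),
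$$\sum_{n\le N}p_nV_j(y+n)\ge\frac NH(1-2H^{-2})\|v\|_E,\qquad\Sigma_N\le\frac NH(1+H^{-1}).$$
The function $V_j$ is a sum of at most $H$ characters with coefficients of modulus at most $H$. So (4.9) gives
$$\Big|\sum_{n\le N}(\xi_n-p_n)V_j(y+n)\Big|\le H^2N^{0.6}=o(N/H).$$
Therefore $A_*^SV_j(y)\ge\|v\|_E-o(1)$ as $j\to\infty$, uniformly in $y$. Hence $\rho(v)=1$.

By (E3), if $g$ is bounded and $\|g\|_E>1$, then $g^*$ dominates such a vector, viewed as a step function with equal steps. So
$$g\in L^\infty,\ \|g\|_E>1\quad\Longrightarrow\quad\rho(g)=1.\tag{4.10}$$

If $h\notin E$, the functions $h^*1_{(r,1)}$ are not Cauchy in $E$ as $r\to0$. So there is $\lambda>0$ such that for every $s$, some $r<s$ satisfies $\|h^*1_{(r,s)}\|_E>\lambda$. By (4.10), $\gamma(h)\ge\lambda$. If $\sup_r\|h^*1_{(r,1)}\|_E=\infty$, every $\lambda$ works, and $\gamma(h)=\infty$. Proposition 2.2 completes the proof of Theorem A. ∎

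## 5. Proof of Theorem B

The function $\phi(t)=\Phi(t)/t$ is continuous and nondecreasing on $(0,\infty)$. If it is bounded, then $M^\Phi=L^\Phi=L^1$, and $S'=S$ works by Proposition 2.2.

Otherwise normalize $\phi(1)=1$, and choose $1<t_1<t_2<\cdots\to\infty$ with $\phi(t_j)=2^j$. Put $q_j=\lceil2^jt_j\rceil$. List the pairs $(j,y)$ with $0\le y<q_j$ lexicographically as $(j_k,y_k)$.

**Construction.** There are arbitrarily large $n$ with $|S(2n)|\le2|S(n)|$, since otherwise $S$ would have positive upper density. Choose such integers $n_k$ inductively, with $n_{k+1}>2n_k$. Put
$$s_k=|S(n_k)|,\qquad b_k=\lceil s_k/t_{j_k}\rceil\le s_k.$$
Since $S$ is infinite and has density zero, we can take $n_k$ so large that
$$b_k\ge b_1+\dots+b_{k-1},\qquad b_k\ge8t_{j_k+1},\qquad n_k\ge q_{j_k}s_k.$$
Choose $B_k\subset(n_k,2n_k]$ consisting of $b_k$ integers congruent to $-y_k$ modulo $q_{j_k}$. Let
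$$S'=S\cup\bigcup_kB_k,\qquad D_k=B_1\cup\dots\cup B_k.$$
Then
$$|D_k|\le2b_k\le4s_k/t_{j_k},\qquad|S'(2n_k)|\le4s_k.\tag{5.1}$$

**Upper bound.** Let $P_kf=|D_k|^{-1}\sum_{n\in D_k}f\circ T^n$. For $f\ge0$ and $n_k<N\le n_{k+1}$,
$$\frac1{|S(N)|}\sum_{n\in S'(N)\setminus S}f\circ T^n\le\frac4{t_{j_k}}P_kf.\tag{5.2}$$
Taking $f=1$ shows that $S'$ is a perturbation of $S$. In particular $S'$ is $L^\infty$-good.

Let $0\le f\in M^\Phi(X)$ and $\varepsilon>0$, and put $g=f/\varepsilon$. Since $P_kg\le t+P_k(g1_{\{g>t\}})$ for every $t>0$, Markov's inequality gives
$$\sum_k\mu(P_kg>2t_{j_k})\le\sum_j\frac{q_j}{t_j}\int_{\{g>t_j\}}g\le2\int g\sum_{j:\,t_j<g}2^j\le4\int\Phi(g)<\infty.$$
By Borel–Cantelli, and since $\varepsilon$ is arbitrary, the right side of (5.2) tends to $0$ a.e. Consequently
$$\mathcal C(S')\cap M^\Phi=\mathcal C(S)\cap M^\Phi.\tag{5.3}$$

**Lower bound.** From now on $\rho$ and $\gamma$ refer to $S'$. We show that
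$$\int\Phi(|h|)=\infty\quad\Longrightarrow\quad\gamma(h)\ge1/8.\tag{5.4}$$
We may assume $h=h^*$. Put $h_j=h1_{\{t_j\le h<t_{j+1}\}}$ and $m_j=\int h_j$. Since $\int\Phi(h_j)\le2^{j+1}m_j$, we have $\sum_j2^jm_j=\infty$.

Fix $j$ with $m_j>0$. Since $t_jd_{h_j}(0)\le m_j$, there is a random variable $\zeta\ge0$ with $d_\zeta=(t_j/m_j)d_{h_j}$. It has mean $t_j$ and is bounded by $t_{j+1}$, so its variance is at most $t_jt_{j+1}$.

Let $(\zeta_n)_{n\in\mathbb Z}$ be independent copies of $\zeta$. Consider the product of the rotation $y\mapsto y+1$ on $\mathbb Z/q_j\mathbb Z$ with the shift of this process. On it define $f=1_{\{y=0\}}\zeta_0$.

Given $y$, choose $k$ with $(j_k,y_k)=(j,y)$. By (5.1), at points with first coordinate $y$,
$$A_{2n_k}^{S'}f\ge\frac1{4s_k}\sum_{n\in B_k}\zeta_n.$$
Chebyshev's inequality gives
$$\mathbb P\Big(\sum_{n\in B_k}\zeta_n\le\frac{b_kt_j}2\Big)\le\frac{4t_{j+1}}{b_kt_j}\le\frac12.$$
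Since $b_kt_j\ge s_k$, we conclude that $\rho(8f)\ge1/2$.

Also $d_f=d_\zeta/q_j\le d_{h_j}/(2^jm_j)$. Lemma 2.1(i) therefore yields
$$\rho(8h_j)\ge\tfrac12\min(1,2^jm_j).$$
So $\sum_j\rho(8h_j)=\infty$. The $h_j$ have disjoint supports, and for each $s$ all but finitely many are supported in $(0,s)$. By Lemma 2.1(ii), $\rho(8h^{[s]})=1$ for every $s$. This proves (5.4).

By homogeneity, (5.4) gives $\gamma(h)>0$ for $h\notin M^\Phi$, and $\gamma(h)=\infty$ for $h\notin L^\Phi$. Theorem B follows from (5.3) and Proposition 2.2. ∎

## 6. Proof of Theorem C

Keep the notation $\phi(t)=\Phi(t)/t$. If $\psi$ is positive and nondecreasing on $(0,\infty)$, then $\Psi(t)=\int_0^t\psi$ is a Young function, and
$$\Psi(t)\le t\psi(t)\le\Psi(2t).\tag{6.1}$$

**(i)** This follows from Theorem B, since $M^\Phi=L^\Phi\subset\mathcal C(S)$.

**(ii)** Let $S$ be $L^\Phi$-good. We first claim that for all $\lambda,\varepsilon>0$ there is $\delta>0$ such that
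$$\int\Phi(|g|)\le\delta\quad\Longrightarrow\quad\rho(\lambda g)\le\varepsilon.\tag{6.2}$$
Otherwise there are $g_i\ge0$ with $\int\Phi(g_i)\le2^{-i}$ and $\rho(\lambda g_i)>\varepsilon$. Put $g_i'=g_i1_{\{g_i>1/(2\lambda)\}}$. Since $\lambda g_i\le\lambda g_i'+1/2$, we have $\rho(2\lambda g_i')>\varepsilon$. The support of $g_i'$ has measure at most $2^{-i}/\Phi(1/(2\lambda))$.

After discarding finitely many indices, place disjointly supported copies of the $g_i'$ in $(0,1)$, and let $h$ be their sum. Then $h\in L^\Phi$, so $\gamma(h)=0$. But for each $s$ and all large $i$,
$$d_{g_i'}\le\min(d_h,s)=d_{h^{[s]}}.$$
Hence $\rho(2\lambda h^{[s]})>\varepsilon$ for all $s$. This contradiction proves (6.2).

Choose $0<\delta_j\le2^{-j}$ so that $\int\Phi(|g|)\le\delta_j$ implies $\rho(4^jg)\le2^{-j}$. Since $\Phi\notin\Delta_2$, there are $t_j\ge1$ with
$$t_{j+1}>2^jt_j,\qquad\phi(2t_j)\ge\delta_j^{-2}\phi(t_j).$$
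Define $\psi=\min(\phi,\phi(t_j)/\delta_j)$ on $(t_j,2^jt_j]$, and $\psi=\phi$ elsewhere. Then $\psi$ is nondecreasing and $\psi\le\phi$. With $\Psi(t)=\int_0^t\psi$, we have $L^\Phi\subset L^\Psi$.

*The inclusion is strict.* Put $u_j=2^jt_j$. Then $\Psi(u_j)\le\delta_ju_j\phi(2t_j)$. So for fixed $\lambda$ and all large $j$,
$$\Phi(u_j/\lambda)\ge u_j\phi(2t_j)/\lambda\ge2^j\Psi(u_j)/\lambda.$$
Take a function equal to $u_j$ on a set of measure $2^{-j}/\Psi(u_j)$ for each large $j$, and zero elsewhere. It lies in $L^\Psi\setminus L^\Phi$.

*The sequence $S$ is $L^\Psi$-good.* Let $f\in L^\Psi(X)$. By scaling and (6.1), we may assume $\int|f|\psi(|f|)\le1$. Put
$$J_j=\{t\in(t_j,2^jt_j]:\psi(t)<\phi(t)\},\qquad f_j=f1_{\{|f|\in J_j\}}.$$
The function $f-\sum_jf_j$ lies in $L^\Phi(X)$, so its averages converge. Each $f_j$ is bounded. For $t\in J_j$,
$$\Phi(2^{-j}t)\le t\phi(t_j)=\delta_jt\psi(t).$$
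Thus $\int\Phi(2^{-j}|f_j|)\le\delta_j$, and so $\rho(2^jf_j)\le2^{-j}$. By Lemma 2.1(iii), the averages of $\sum_jf_j$ also converge.

**(iii)** We may assume $h\ge0$. Since $\int\Phi(h/j^2)=\infty$ for each $j\in\mathbb N$, there are finite $L_j>0$ with $\int h\min(\phi(h/j^2),L_j)\ge j$. Put
$$\psi(t)=\sup_j\min(\phi(t/j),L_j)\le\phi(t),\qquad\Psi(t)=\int_0^t\psi.$$
For $\lambda\ge1$ we have $\psi(\lambda t)\le\phi(t)+\max_{j\le\lambda}L_j$. Hence $L^\Phi\subset M^\Psi$.

For every $j\ge\lambda$ we have $\int h\,\psi(h/\lambda)\ge\int h\,\psi(h/j)\ge j$. Hence $h\notin L^\Psi$, by (6.1). Now apply Theorem B with $\Psi$. ∎

## 7. Proofs of the corollaries

**Corollary D.** The space $L^{p,\infty}$ is not separable. For $q<\infty$, the space $L^{p,q}$ is separable, and the $q$-th power of its norm is comparable to
$$\mathcal N(h)=\int_0^\infty t^{q-1}d_h(t)^{q/p}\,dt.$$
If $q\le p$, then $\mathcal N$ is a concave function of $d_h$, so (DC) holds.

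If $q>p$, take $h_i=2^i1_{(0,2^{-ip})}$ for $1\le i\le m$. Each has $\mathcal N(h_i)=1/q$. The distribution function of $h_1\oplus\dots\oplus h_m$ is at most $\frac2m\min(1,t^{-p})$, and it vanishes for $t\ge2^m$. Hence
$$\mathcal N(h_1\oplus\dots\oplus h_m)=O(m^{1-q/p})\to0,$$
and (DC) fails. Apply Theorem A. ∎

**Corollary E.** The Fatou property means that $0\le h_n\uparrow h$ and $\sup\|h_n\|_E<\infty$ imply $h\in E$ and $\|h_n\|_E\to\|h\|_E$. Let $E'$ be the associate space of $E$, which is again symmetric. By the Lorentz–Luxemburg theorem and the resonance theorem [3, Ch. 1, §2], a function $g$ lies in $E$ if and only if $gw\in L^1$ for every $w\in E'$.

Together with the Hardy–Littlewood inequality, this gives $w=w^*\in E'$ with $\int w=1$ and $\int h^*w=\infty$. Let $\Lambda$ be the Lorentz space with norm
$$\|g\|_\Lambda=\int_0^1g^*w=\int_0^\infty\Big(\int_0^{d_g(t)}w\Big)\,dt.$$
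It contains $E$, and it is separable by (E3). Its norm is a concave function of $d_g$, so (DC) holds with $K=1$. By monotone convergence, $\sup_r\|h^*1_{(r,1)}\|_\Lambda=\infty$. Theorem A gives a $\Lambda$-good sequence that sweeps out $h$. ∎
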